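# Multi-Parameter Bandit Mechanisms: Exact Truthfulness with Near-Optimal Regret

Claude

*Autonomous unpublished manuscript*

## Abstract

We study a principal who repeatedly chooses one of $K$ arms with unknown outcome distributions, on behalf of agents who have private values for the outcomes. The main example is a pay-per-click auction with unknown click rates. When each agent has one private number, truthful mechanisms with $\widetilde O(\sqrt{KT})$ regret are known. Babaioff, Kleinberg and Slivkins (2013) introduced the *multi-parameter* problem, in which an advertiser may own several ads. They gave a truthful mechanism that improves on random selection but has linear regret, and left open how well a truthful mechanism can perform. We design a mechanism that is exactly truthful for every choice of the outcome distributions and has regret $O(\sqrt{KT\ln T})$. On each fixed instance its regret is logarithmic in $T$. Even without incentives, the first bound is optimal up to the factor $\sqrt{\ln T}$, and the second has the optimal order in $T$. The result holds for arbitrary bounded valuations over outcomes.

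## 1 Introduction

A platform often has to learn what its actions do while its users report what the consequences are worth. Consider a search engine that shows one ad per query and does not know the click rates. An advertiser runs several ads and privately knows her value for a click on each. The engine wants to converge to the most valuable ad. The advertiser, who may know the click rates, can distort her bids to steer both what the engine learns and how it divides impressions among her own ads.

With one ad per advertiser, truthfulness only requires that a higher bid bring more clicks, and standard bandit algorithms have this property [3]. With several ads, expected clicks must be the *gradient of a convex function* of the bids [15]. This imposes differential identities, which must hold exactly at every vector of click rates.

Babaioff, Kleinberg and Slivkins [2] posed this problem. They proved strong impossibility results when truthfulness is required for every realization of the clicks, and therefore asked for truthfulness in expectation over clicks. Under this requirement they obtained a mechanism that beats random selection, but its regret is linear. To the best of our knowledge, no truthful mechanism with sublinear regret was known.

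**Original contributions.** We give an exactly truthful mechanism with regret
$$O\Big(\min\Big\{\sqrt{KT\ln T},\ \sum_{j:\Delta_j>0}\frac{K+\ln T}{\Delta_j}\Big\}\Big),$$
where $\Delta_j$ is the welfare gap of arm $j$. It never skips a round, is ex post individually rational, and allows externalities among the agents.

We start from an idea that Cacciamani, Castiglioni and Gatti [5] use for online information acquisition. They compute an approximately incentive compatible mechanism from estimates. Then they make it exactly incentive compatible by mixing in, with small weight, a strictly incentive compatible rule built from a quadratic score.

In our problem, such a mixture can repair a small failure of convexity, but not a failure to be a gradient. We therefore proceed in three steps. First, we give an elimination algorithm that is exactly truthful when observations are Gaussian. Second, we convert binary rewards into almost Gaussian observations, so that the remaining error has an unbiased estimator that is tiny *on every sample*. Finally, with probability $1/T$ we run an audit. Its last round cancels the error and adds the quadratic rule.

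**Related works.** For single-parameter pay-per-click auctions, Babaioff, Sharma and Slivkins [4] and Devanur and Kakade [6] show that deterministic mechanisms that are truthful for every click realization have regret of order $T^{2/3}$. Randomization restores the usual bandit rates [3]. Gatti et al. [9] consider several slots, again with single-parameter agents. The closest work to ours is [2], and the linear term in our audit is in the spirit of its allocation rule.

Dughmi et al. [7] obtain exact incentive compatibility from sample access by means of Bernoulli factories. Their samples are free and their number is an unbounded random variable. Here, every sample is an allocation and the horizon is fixed. Kandasamy et al. [10] obtain $T^{2/3}$ rates in a different model, in which agents learn their own values. Komiyama, Mehta and Mortazavi [11] study exactly truthful online learning from forecasters, without payments.

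We also borrow some tools. Mixing with a strictly truthful mechanism appears earlier in Nissim, Smorodinsky and Tennenholtz [14]. Our Gaussian algorithm is a variant of successive elimination [8]. Converting one statistical model into another through an almost nonnegative signed kernel is the approach of Lou, Bresler and Pananjady [13]. Implementing payments through a rare rebate follows [2, 3].

## 2 Preliminaries

**Game model.** There are $n$ agents, $K\ge2$ arms, $T\ge2$ rounds and a finite set $\Omega$ of outcomes. Pulling arm $j$ produces an independent outcome from a distribution $D_j$ that the principal does not know. Agent $i$ has a private valuation $v_i\in V_i\subseteq[0,1]^\Omega$. We normalize so that $\sum_i v_i(\omega)\le1$ for all $v\in V=\prod_iV_i$ and $\omega\in\Omega$. Arbitrary valuations in $[0,1]$ satisfy this after division by $n$.

In the pay-per-click problem of [2], an outcome consists of an ad and a click indicator. Only the owner of the ad values the click, so values per click in $[0,1]$ need no rescaling.

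**Mechanisms.** Each agent reports a valuation before the first round. In round $t$, the principal pulls an arm and observes its outcome $\omega_t$. At the end, agent $i$ pays $p_i$ and has utility $\sum_t v_i(\omega_t)-p_i$.

**Truthfulness and regret.** A mechanism is *truthful* if, for all $D_1,\dots,D_K$ and all reports of the others, an honest report maximizes each agent's expected utility. The expectation is over the outcomes and the mechanism's coins. This is the stochastic truthfulness of [2]. A mechanism is *ex post individually rational* if an honest agent's realized utility is always nonnegative.

For a profile $v$, let
$$z^i_j=\mathbb E_{\omega\sim D_j}[v_i(\omega)],\qquad z=\sum_i z^i\in[0,1]^K,\qquad z^{-i}=z-z^i,\qquad \Delta_j=\max_k z_k-z_j .$$
If arm $j$ is pulled $N_j$ times in expectation, the regret is $R^T=\sum_j\Delta_jN_j$.

## 3 From convex potentials to truthful mechanisms

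We turn each outcome $\omega$ into a *reward bit*, equal to one with probability $\sum_i v_i(\omega)$ under the reported valuations. A bandit algorithm that sees only these bits faces Bernoulli arms with means $z$. We write $N(z)$ for its vector of expected pull counts. The following is the standard sufficient condition for truthfulness [15]. All proofs are in the appendices.

**Lemma 3.1.** *Suppose that $N=\nabla\Psi$ for a convex function $\Psi$ on $[0,1]^K$. Charge agent $i$ her reported value for the realized outcomes, minus a nonnegative rebate with expectation $\Psi(z)-\Psi(z^{-i})$. The resulting mechanism is truthful and ex post individually rational, and its expected payments are nonnegative.*

Natural algorithms violate the hypothesis. For $K=2$, the conditions $N_1+N_2=T$ and $\partial_2N_1=\partial_1N_2$ force $N_1$ to depend only on $z_1-z_2$. Suppose that we sample each arm twice and commit to the better one, breaking ties evenly. Then arm 1 is chosen with probability
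$$\tfrac12+\tfrac12(z_1-z_2)(2-z_1-z_2+2z_1z_2),$$
which is not of this form. Mixing with a gradient rule cannot restore the missing identity.

## 4 Learning with exact truthfulness

### 4.1 Algorithm overview and parameters

Let
$$\eta=T^{-40},\qquad h_1=\lceil400\ln T\rceil,\qquad h_r=4^{r-1}h_1,\qquad \varepsilon_r=2^{-r}.$$
If $T<6Kh_1$, we pull the arms in round-robin order and charge nothing. From now on, assume $T\ge6Kh_1$, which implies $T>1000$.

Let $L$ be the largest integer with $6K\sum_{r\le L}h_r\le T$, and let $m=\sum_{r\le L}2h_r$. Then
$$Km\le \frac T3,\qquad KL\le \frac T6,\qquad \frac{T}{32K}<h_L\le\frac{T}{6K},\qquad e^{-h_r/10}\le\eta. \tag{1}$$

> **Algorithm 1: Truthful bandit mechanism**
> 1. Collect the reports.
> 2. With probability $1-1/T$, run **Eliminate** (Sections 5 and 6) and give no rebates.
> 3. Otherwise, run **Audit** (Section 7), which also determines the rebates.
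> 4. Charge each agent her reported value for the realized outcomes, minus her rebate.

**Theorem 4.1.** *The mechanism is truthful and ex post individually rational, and its expected payments are nonnegative. For an absolute constant $C$,*
$$R^T\le C\min\Big\{\sqrt{KT\ln T},\ \sum_{j:\Delta_j>0}\frac{K+\ln T}{\Delta_j}\Big\}. \tag{2}$$

Even without incentives, the worst-case regret is $\Omega(\sqrt{KT})$ for $T\ge K$ [1]. On a fixed instance with means bounded away from $0$ and $1$, the second bound matches the Lai–Robbins rate [12] up to a constant factor as $T\to\infty$. The agents' utilities are also close to those of the VCG mechanism that knows the distributions.

**Corollary 4.2.** *An honest agent's expected utility is within $O(\sqrt{KT}\ln^{3/2}T)$ of $T(\max_jz_j-\max_jz^{-i}_j)$.*

As in [2, 3], rebates are rare and can be large: ours occur with probability $1/T$ and are at most $T^2$. We allow exact arithmetic and integration, and make no claim about running time.

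## 5 Elimination with Gaussian observations

We first assume that exploring arm $j$ in phase $r\in[L]$ takes $2h_r$ pulls and reveals a real number $y_{jr}$. Given $y\in\mathbb R^{K\times L}$, define
$$u_{j1}=y_{j1},\qquad u_{j,r+1}=\operatorname{median}\{u_{jr}-2\varepsilon_r,\ y_{j,r+1},\ u_{jr}+2\varepsilon_r\},\qquad u_r^\star=\max_ju_{jr}.$$
The *leader* after phase $r$ is the first arm attaining $u^\star_r$. Arm $j$ is *active* after phase $r$ if $u_{jr}+8\varepsilon_r\ge u_r^\star$.

> **Algorithm 2: Eliminate**
> 1. Pull every arm $j$ for $2h_1$ rounds and observe $y_{j1}$.
> 2. For $r=1,\dots,L-1$ and each $j\in[K]$, use a slot of $2h_{r+1}$ rounds as follows.
>    - If $j$ is active after phase $r$, pull $j$ and observe $y_{j,r+1}$.
>    - Otherwise, pull the leader after phase $r$ and discard the feedback.
> 3. In the remaining $T-Km$ rounds, pull the leader after phase $L$.

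Let $a(y)\in\mathbb R^K$ be the vector of pull counts, and define
$$F(y)=2h_1\sum_ju_{j1}+\sum_{r<L}2h_{r+1}\sum_j\max\{u_{jr}+8\varepsilon_r,\ u^\star_r\}+(T-Km)\,u^\star_L .$$
For $s\in\mathbb R^K$, let $y\oplus s$ be the array with entries $y_{jr}+s_j$.

**Lemma 5.1.** *Eliminate can be executed using only the entries of $y$ that it observes. The function $F$ is $T$-Lipschitz in the maximum norm. For each $y$, the map $s\mapsto F(y\oplus s)$ is convex and has subgradient $a(y)$ at $0$. In particular, $a_j=\sum_r\partial F/\partial y_{jr}$ almost everywhere.*

Now let $q\in\mathbb R^K$, and let the entries $y_{jr}\sim\mathcal N(q_j,16/h_r)$ be independent. Define
$$\Psi^G(q)=\mathbb E[F(y)],\qquad N^G(q)=\mathbb E[a(y)].$$
The function $\Psi^G$ is smooth. By Lemma 5.1, it is convex and $\nabla\Psi^G=N^G$.

**Definition 5.1 (Clean event).** The event $\mathcal E$ holds if $|y_{jr}-q_j|\le\varepsilon_r$ for all $j$ and $r$.

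**Lemma 5.2.** *The event $\mathcal E$ has probability at least $1-T^{-2}$. If $q=(\mathbf 1+z)/2$, then $\sum_j\Delta_jN^G_j(q)$ satisfies a bound of the form (2).*

## 6 From reward bits to Gaussian observations

We replace each reward bit by $1$ with probability $1/2$ and call the result a *signal bit*. The signal bits of arm $j$ have mean $q_j=(1+z_j)/2$. Actual instances thus have $q\in[1/2,1]^K$. The results of this section hold for all $q\in[0,1]^K$, and Section 7 uses the extra room.

For an integer $h\ge h_1$, let $\phi$ be the density of $\mathcal N(0,16/h)$. Define
$$k_c=\Big(1-\frac1h\frac{d}{dy}\Big)^c\phi,\qquad c=0,1,2,\dots$$
These functions may take negative values. They satisfy
$$\int k_c=1,\qquad h(k_{c+1}-k_c)=-k_c'. \tag{3}$$
Let $\bar k_c$ be the positive part of $k_c$, normalized to a probability density.

**Lemma 6.1.** *If $c\le3h$, then $\|k_c\|_1\le1+2\eta$ and $\|k_c-\bar k_c\|_1\le2\eta$.*

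We produce $y_{jr}$ from the $2h_r$ signal bits of its slot, using the kernels with $h=h_r$:

1. Draw $M_{jr}\sim\mathrm{Poisson}(h_r)$, conditioned on $M_{jr}\le2h_r$.
2. Let $c_{jr}$ be the sum of the first $M_{jr}$ signal bits.
3. Draw $y_{jr}$ from $\bar k_{c_{jr}}$.

For the analysis, we draw all these bits in advance, as a table $X\in\{0,1\}^{K\times m}$ whose entries are independent and have mean $q_j$ in row $j$. Let $N^E(q)=\mathbb E[a(y)]$ be the resulting vector of expected pull counts.

**Lemma 6.2.** *The density of $y$ is within $L^1$ distance $T\eta$ of the Gaussian density of Section 5. Moreover, for all $j,k$,*
$$|\partial_kN^E_j-\partial_kN^G_j|\le2T^3\sqrt\eta .$$

An error that is small only in expectation cannot necessarily be cancelled, because the principal does not know $q$. We need a stronger property.

**Definition 6.1.** A function $f:[0,1]^K\to\mathbb R$ is *$b$-estimable* if there is a fixed function $\hat f:\{0,1\}^{K\times m}\to[-b,b]$ such that $f(q)=\mathbb E_q[\hat f(X)]$ for all $q$.

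Differentiating the expectation gives
$$\partial_jf(q)=\sum_{s=1}^m\mathbb E_q\big[\hat f(X^{js\to1})-\hat f(X^{js\to0})\big], \tag{4}$$
where the superscript sets entry $(j,s)$ to the indicated value. Since $2m\le T$, each partial derivative of a $b$-estimable function is $Tb$-estimable.

Using the signed kernels, define the polynomial
$$\Psi_0(q)=\mathbb E_q\int F(y)\prod_{j,r}k_{c_{jr}}(y_{jr})\,dy .$$

**Lemma 6.3.** *For every $j$, the function $d_j=\partial_j\Psi_0-N^E_j$ is $T^2\eta$-estimable.*

## 7 Audit phase

Pull counts sum to exactly $T$, whereas the partial derivatives of $\Psi_0$ need not. For $q\in[1/2,1]^K$, let $w=q_1-1/2$ and define
$$\Psi_1(q)=\Psi_0(q-w\mathbf 1)+Tw,\qquad g=\nabla\Psi_1-N^E .$$
Moving $q$ along $\mathbf 1$ leaves $q-w\mathbf 1$ unchanged. Hence
$$\sum_j\partial_j\Psi_1=T,\qquad (\nabla^2\Psi_1)\mathbf 1=0,\qquad \sum_jg_j=0. \tag{5}$$

**Lemma 7.1.** *From $m$ reward bits of each arm and $Km+1$ further reward bits of arm 1, one can construct a random vector $\hat g$ such that $\mathbb E[\hat g]=g(q)$ and, always,*
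$$\sum_j\hat g_j=0,\qquad \|\hat g\|_\infty\le2T^4\eta .$$
*Moreover, $|\partial_kg_j|\le8T^5\eta$ for all $j,k$.*

> **Algorithm 3: Audit**
> 1. Pull each arm $m+1$ times. Reserve the last outcome $\omega^j$ of arm $j$ for the rebates.
> 2. Pull arm 1 until round $T-1$.
> 3. Compute $\hat g$ from the unreserved samples. Let $B_j$ be the first reward bit of arm $j$, and let $\bar B=\frac1K\sum_jB_j$.
> 4. In round $T$, pull arm $j$ with probability
> $$\pi_j=\frac1K+\frac{B_j-\bar B}{2K}+(T-1)\,\hat g_j .$$

By (1), $K(m+1)+Km+1\le T-1$, so there are enough samples. The $\pi_j$ sum to one, and they are nonnegative because $2T^5\eta\le1/(2K)$.

The last term of $\pi_j$ makes the overall pull counts an exact gradient. The middle term is, in expectation, the gradient of a convex quadratic function. It plays the role of the strictly incentive compatible rule in [5].

**Lemma 7.2.** *The expected pull counts of Algorithm 1 satisfy $N(z)=\nabla\Psi(z)$ for a polynomial $\Psi$ that is convex on $[0,1]^K$.*

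The audit records enough outcomes to simulate either branch of Algorithm 1 under other valuations. To compute the rebate of agent $i$:

1. Draw $\tau$ uniformly from $[0,1]$.
2. Regenerate reward bits from the unreserved outcomes, using the valuations $(\tau v_i,v_{-i})$.
3. Simulate the arm choices of Algorithm 1 on these bits with fresh coins, obtaining pull counts $\hat N$.
4. Give the rebate $T\sum_j\hat N_j\,v_i(\omega^j)$.

**Lemma 7.3.** *The rebate lies in $[0,T^2]$. Its expectation over the whole mechanism is $\Psi(z)-\Psi(z^{-i})$.*

## A Proofs omitted from Section 3

**Proof of Lemma 3.1.** Fix the other agents' reports. Let $z$ and $z'$ be the mean vectors when agent $i$ reports her true valuation $v_i$ and a valuation $v_i'$, respectively.

Given the arm pulled, each outcome is independent of the past. Hence her expected utility from reporting $v_i'$ is
$$\langle N(z'),z-z'\rangle+\Psi(z')-\Psi(z^{-i}).$$
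By convexity, this is at most $\Psi(z)-\Psi(z^{-i})$, which is her expected utility from an honest report.

An honest agent's realized utility equals her rebate, so it is nonnegative. Her expected payment is $\langle\nabla\Psi(z),z^i\rangle-\Psi(z)+\Psi(z^{-i})$, which is nonnegative by convexity. ∎

## B Proofs omitted from Section 5

**Proof of Lemma 5.1.** Between phases $r$ and $r+1$, every estimate moves by at most $2\varepsilon_r$. If $j$ is inactive after phase $r$, then, whatever $y_{j,r+1}$ is,
$$u^\star_{r+1}-u_{j,r+1}>8\varepsilon_r-4\varepsilon_r=8\varepsilon_{r+1}.$$
Thus $j$ stays inactive and never becomes the leader. By induction, the leaders and the active sets are determined by the observed entries.

Each $u_{jr}$ is $1$-Lipschitz in the maximum norm, and the coefficients in $F$ sum to $T$. So $F$ is $T$-Lipschitz.

By induction on $r$, we have $u_{jr}(y\oplus s)=u_{jr}(y)+s_j$. Each term of $F(y\oplus s)$ is therefore the length of a block of rounds times a maximum of functions of the form $s_k+\text{constant}$. At $s=0$, this maximum is attained by the arm pulled in that block. This proves convexity and the subgradient claim.

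Finally, $F$ is differentiable almost everywhere. At such points, the subgradient equals the gradient of $s\mapsto F(y\oplus s)$ at $0$. ∎

**Proof of Lemma 5.2.** Since $\varepsilon_r^2h_r=h_1/4\ge100\ln T$, the Gaussian tail bound gives
$$\mathbb P(|y_{jr}-q_j|>\varepsilon_r)\le2e^{-\varepsilon_r^2h_r/32}\le2T^{-3}.$$
A union bound and (1) give $\mathbb P(\mathcal E)\ge1-T^{-2}$. The complement of $\mathcal E$ thus contributes at most $\max_j\Delta_j$ to the regret.

On $\mathcal E$, we have $|y_{j,r+1}-y_{jr}|\le\frac32\varepsilon_r$, so $u=y$. Since the gaps of $q$ are $\Delta_j/2$, an arm active after phase $r$ has $\Delta_j\le20\varepsilon_r$, and the leader has $\Delta_j\le4\varepsilon_r$.

*Worst-case bound.* On $\mathcal E$, the regret is at most
$$2Kh_1+\sum_{r<L}40Kh_{r+1}\varepsilon_r+4T\varepsilon_L=O\Big(\frac{Kh_1}{\varepsilon_L}+T\varepsilon_L\Big).$$
By (1), $\varepsilon_L=\Theta(\sqrt{Kh_1/T})$. So this is $O(\sqrt{KT\ln T})$.

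*Instance-dependent bound.* Fix $j$ with $\Delta_j>0$ and an optimal arm $j^\star$. On $\mathcal E$, arm $j$ uses its own slot in phase $r+1$ only if $\varepsilon_r\ge\Delta_j/20$. Together with phase 1, this gives $O(h_1/\Delta_j^2)$ pulls.

On $\mathcal E$, arm $j$ can be the leader after phase $r$ only if $y_{jr}\ge y_{j^\star r}$. This has probability at most $e^{-\Delta_j^2h_r/256}$. By (1), leading after phase $r$ brings at most $32Kh_r$ pulls. Since $h_r$ grows geometrically,
$$\sum_r32Kh_r\,e^{-\Delta_j^2h_r/256}=O(K/\Delta_j^2).$$
Multiplying by $\Delta_j$ and summing over $j$ gives the second bound. ∎

## C Proofs omitted from Section 6

**Proof of Lemma 6.1.** Let $\mathrm{He}_c(x)=e^{x^2/2}(-d/dx)^ce^{-x^2/2}$ be the monic Hermite polynomial. We use two classical facts:

- all zeros of $\mathrm{He}_c$ lie in $[-2\sqrt c,2\sqrt c]$;
- $\mathrm{He}_c(x)=\mathbb E[(x+\mathrm iG)^c]$ for a standard Gaussian $G$.

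We have $(1-h^{-1}\partial_y)f=-h^{-1}e^{hy}\,\partial_y(e^{-hy}f)$. Moreover, $e^{-hy}\phi(y)$ is proportional to $e^{-x^2/2}$ for $x=\sqrt h\,(y+16)/4$. Therefore
$$k_c(y)=\phi(y)\,\frac{\mathrm{He}_c(x)}{(4\sqrt h)^c}=\phi(y)\,\mathbb E\Big[\Big(1+\frac y{16}+\frac{\mathrm iG}{4\sqrt h}\Big)^c\Big].$$

If $y\ge-2$, then $x\ge3.5\sqrt h>2\sqrt{3h}$, so $k_c(y)>0$.

If $y<-2$, we use $|1+\zeta|\le\exp(\operatorname{Re}\zeta+|\zeta|^2/2)$ and $c\le3h$ to obtain
$$|k_c(y)|\le\phi(y)\,e^{3hy^2/512}\,\mathbb E\big[e^{3G^2/32}\big].$$
The right-hand side is $16/13$ times the density of $\mathcal N(0,256/(13h))$. Hence the negative part of $k_c$ has mass
$$\nu\le\tfrac8{13}\,e^{-13h/128}\le e^{-h/10}\le\eta .$$
Since $\int k_c=1$, the positive part has mass $1+\nu$. So $\|k_c\|_1=1+2\nu$ and $\|k_c-\bar k_c\|_1\le2\nu$. ∎

The next two proofs use the following facts about a single slot. Let $M$ be Poisson$(h)$ conditioned on $M\le2h$, and let $c\sim\mathrm{Binomial}(M,q)$. The conditioning event has probability at least $1/2$, so the Poisson tail bound gives
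$$\mathbb P(M=2h)\le2(e/4)^h\le\eta. \tag{6}$$

For $1\le\ell\le2h$, we have $\ell\,\mathbb P(M=\ell)=h\,\mathbb P(M=\ell-1)$. Moreover, the derivative of $\mathbb E[f(\mathrm{Binomial}(\ell,q))]$ in $q$ is $\ell\,\mathbb E[f(c'+1)-f(c')]$, where $c'\sim\mathrm{Binomial}(\ell-1,q)$. Combining these with (3),
$$\frac{\partial}{\partial q}\mathbb E[k_c]=h\,\mathbb E\big[\mathbb 1[M<2h]\,(k_{c+1}-k_c)\big]=-\mathbb E\big[\mathbb 1[M<2h]\,k_c'\big]. \tag{7}$$

**Proof of Lemma 6.2.** Consider one slot, and let $p_q=\mathbb E[k_c]$, so that $p_0=\phi$. By (7),
$$\frac{d}{dq}\,p_q(y+q)=\mathbb E\big[\mathbb 1[M=2h]\,k'_c(y+q)\big].$$
By (3) and Lemma 6.1, $\|k_c'\|_1\le3h$ for $c\le2h$. Integrating in $q$ and using (6) gives $\|p_q-\phi(\cdot-q)\|_1\le3h\eta$. The actual density $\mathbb E[\bar k_c]$ is therefore within $4h\eta$ of $\phi(\cdot-q)$.

The entries of $y$ are independent. So the joint densities are within $\sum_{j,r}4h_r\eta=2Km\eta\le T\eta$.

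Now let $f=N^E_j-N^G_j$. Since $0\le a_j\le T$, we have $|f|\le T^2\eta$ on $[0,1]^K$. We next bound $\partial_k^2f$.

- The function $N^E_j$ is $T$-estimable, so (4) gives $|\partial_k^2N^E_j|\le T^3$.
- Differentiating the Gaussian density twice in $q_k$ multiplies it by $S^2-\mathbb E[S^2]$, where $S=\sum_rh_r(y_{kr}-q_k)/16$. Since $\mathbb E[S^2]=m/32$, we get $|\partial_k^2N^G_j|\le Tm/16\le T^3$.

Thus $|\partial_k^2f|\le2T^3$. Apply Taylor's formula with a step of length $\sqrt\eta$ along coordinate $k$, in a direction that stays inside the cube. This gives
$$|\partial_kf|\le2T^2\sqrt\eta+T^3\sqrt\eta\le2T^3\sqrt\eta .\qquad∎$$

**Proof of Lemma 6.3.** Write $\kappa(y)=\prod_{j,r}k_{c_{jr}}(y_{jr})$ and $\bar\kappa(y)=\prod_{j,r}\bar k_{c_{jr}}(y_{jr})$. By Lemma 6.1, for every value of the counts,
$$\|\kappa\|_1\le(1+2\eta)^{KL}\le2,\qquad\|\kappa-\bar\kappa\|_1\le4KL\eta .$$

Apply (7) to each slot of arm $j$ and integrate by parts. This is valid because $F$ is Lipschitz and each kernel is a polynomial times a Gaussian density. We get
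$$\partial_j\Psi_0=\sum_r\mathbb E\Big[\mathbb 1[M_{jr}<2h_r]\int\frac{\partial F}{\partial y_{jr}}\,\kappa\Big].$$
We have $N^E_j=\mathbb E\int a_j\bar\kappa$, and $a_j=\sum_r\partial F/\partial y_{jr}$ almost everywhere by Lemma 5.1. Hence
$$d_j=\mathbb E\Big[\int a_j\,(\kappa-\bar\kappa)-\sum_r\mathbb 1[M_{jr}=2h_r]\int\frac{\partial F}{\partial y_{jr}}\,\kappa\Big].$$

Let $\hat d_j(X)$ be the average of the bracket over the variables $M$, with $X$ fixed. These variables are independent of $X$, and their law does not depend on $q$. So $\hat d_j$ is a fixed function of $X$ with expectation $d_j(q)$. By (6) and (1), for every $X$,
$$|\hat d_j(X)|\le4KLT\eta+2LT\eta\le T^2\eta .\qquad∎$$

## D Proofs omitted from Section 7

**Proof of Lemma 7.1.** Let $e=\sum_jd_j=\sum_j\partial_j\Psi_0-T$. By Lemma 6.3 and (4), $e$ is $T^3\eta$-estimable and $e_j=\partial_je$ is $T^4\eta$-estimable.

Integrating along $\mathbf 1$ gives $\Psi_1(q)=\Psi_0(q)-\int_0^we(q-s\mathbf 1)\,ds$. Differentiating,
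$$g_j(q)=d_j(q)-\mathbb 1[j=1]\,e(q-w\mathbf 1)-w\int_0^1e_j(q-tw\mathbf 1)\,dt .$$

For $t\in[0,1]$, we build a table $X^{(t)}$ with row means $q-tw\mathbf 1$. Associate a separate extra reward bit of arm 1 with each entry $(j,s)$. A fair coin decides whether the entry equals

- the $s$-th reward bit of arm $j$, or
- one minus the product of its extra bit and an independent Bernoulli$(t)$ bit.

The entries are independent. Since $w=z_1/2$, those in row $j$ have mean $(z_j+1-tz_1)/2=q_j-tw$.

Let $B$ be the one remaining extra bit, so that $\mathbb E[B/2]=w$. Draw $t$ uniformly from $[0,1]$ and set
$$\tilde g_j=\hat d_j(X^{(0)})-\mathbb 1[j=1]\,\hat e(X^{(1)})-\tfrac12B\,\hat e_j(X^{(t)}).$$
The three tables may share reward bits, since expectation is linear. We have $\mathbb E[\tilde g]=g(q)$ and $\|\tilde g\|_\infty\le T^4\eta$.

Let $\hat g_j=\tilde g_j-\frac1K\sum_k\tilde g_k$. This vector sums to zero and is bounded by $2T^4\eta$. It is still unbiased because $\sum_kg_k=0$ by (5).

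After averaging over the auxiliary coins, $\hat g_j$ is a function of fewer than $T$ independent reward bits, whose means are coordinates of $z=2q-\mathbf 1$. Differentiating as in (4) gives $|\partial_kg_j|\le2\cdot2T\cdot2T^4\eta=8T^5\eta$. ∎

**Proof of Lemma 7.2.** Let $b\in\mathbb R^K$ be the fixed vector of pull counts in the first $T-1$ rounds of Audit, and let $\bar q=\frac1K\sum_jq_j$. Since $\mathbb E[B_j-\bar B]=2(q_j-\bar q)$, the expected pull counts of Algorithm 1 are
$$N_j=\Big(1-\frac1T\Big)\big(N^E_j+g_j\big)+\frac1T\Big(b_j+\frac1K+\frac{q_j-\bar q}{K}\Big).$$
As $N^E+g=\nabla\Psi_1$, this vector is the gradient in $q$ of
$$\Phi(q)=\Big(1-\frac1T\Big)\Psi_1(q)+\frac1T\sum_j\Big(b_j+\frac1K\Big)q_j+\frac1{2KT}\sum_j(q_j-\bar q)^2 .$$

It remains to prove that $\Phi$ is convex on $[1/2,1]^K$. By Lemmas 6.2 and 7.1, each entry of $\nabla^2\Psi_1-\nabla^2\Psi^G$ has absolute value at most
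$$2T^3\sqrt\eta+8T^5\eta\le T^{-3}.$$
Since $\Psi^G$ is convex, every unit vector $x$ orthogonal to $\mathbf 1$ satisfies
$$x^\top(\nabla^2\Phi)\,x\ge-\frac K{T^3}+\frac1{KT}\ge0 .$$
By (5), $(\nabla^2\Phi)\mathbf 1=0$. The Hessian is symmetric, so it is positive semidefinite.

The polynomial $\Psi(z)=2\Phi((\mathbf 1+z)/2)$ is therefore convex on $[0,1]^K$, and its gradient is $N(z)$. ∎

**Proof of Lemma 7.3.** The counts $\hat N_j$ are nonnegative and sum to $T$, so the rebate lies in $[0,T^2]$.

The arm choices of Eliminate depend on at most $m$ reward bits of each arm. Those of Audit depend on these and on $Km+1$ further bits of arm 1. The unreserved outcomes thus suffice for the simulation.

Given $\tau$, the regenerated bits are independent with means $z^{-i}+\tau z^i$, and they are independent of the reserved outcomes. The audit takes place with probability $1/T$, so the expected rebate is
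$$\int_0^1\big\langle N(z^{-i}+\tau z^i),\,z^i\big\rangle\,d\tau=\Psi(z)-\Psi(z^{-i}).\qquad∎$$

## E Proof of Theorem 4.1

**Short horizons.** Suppose that $T<6Kh_1$. The mechanism ignores the reports and charges nothing, so the incentive properties hold. Each arm is pulled at most $6h_1$ times, and $T\le\sqrt{6Kh_1T}$. This gives both (2) and Corollary 4.2. Assume from now on that $T\ge6Kh_1$.

**Incentives.** Lemmas 7.2 and 7.3 establish the hypotheses of Lemma 3.1.

**Regret.** The audit contributes at most $\frac1T\cdot T\max_j\Delta_j$. By Lemma 6.2, the regret of Eliminate exceeds that of its Gaussian version by at most $T^2\eta\max_j\Delta_j$. Hence
$$R^T\le\sum_j\Delta_jN^G_j(q)+2\max_j\Delta_j .$$
The last term is absorbed by both expressions in (2), so Lemma 5.2 completes the proof. ∎

**Proof of Corollary 4.2.** Let $R(z)$ be the regret on Bernoulli arms with means $z$. For every $z\in[0,1]^K$,
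$$\Psi(z)-\Psi(0)=\int_0^1\langle N(tz),z\rangle\,dt=T\max_jz_j-\int_0^1\frac{R(tz)}{t}\,dt .$$
We have $0\le R(tz)\le\min\{tT,\ C\sqrt{KT\ln T}\}$. Splitting the last integral at $t=1/T$ shows that it is $O(\sqrt{KT}\ln^{3/2}T)$. Apply this to $z$ and to $z^{-i}$. The claim follows because an honest agent's expected utility is $\Psi(z)-\Psi(z^{-i})$. ∎
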